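\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\vol}{\operatorname{Vol}}

\begin{document}

\title{Overcrowding of critical points for Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the logarithmic asymptotics of the probability that a smooth stationary Gaussian field on $\R^d$ has a large number $k$ of critical points in a given ball. For any field with non-degenerate jets and a ball of small radius $R$, this probability is $R$ to the power $(1+o(1))k^{1+1/d}/(d+1)!$. For the Bargmann--Fock field and a fixed ball, its logarithm is asymptotic to $-k^{1+1/d}\log k/(2d\,(d+1)!)$. For spectral densities decaying like $e^{-|\xi|^\alpha}$ we also determine the order of the logarithm for balls of every radius.
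\end{abstract}

\maketitle

\section{Introduction}

\subsection{Clusters of critical points of random fields}

Let $F:\R^d\to\R$ be a smooth centred stationary Gaussian field. Its critical points form a stationary point process $\Cc_F$, and the Kac--Rice formula gives the mean of the number $\#\Cc_F(B(R))$ of these points in a ball of radius $R$. A basic question about $\Cc_F$ is how strongly it resists forming clusters, that is, how small
\begin{equation}\label{eq:question}
\Pb\big(\#\Cc_F(B(R))\ge k\big)
\end{equation}
is when $k$ is much larger than the mean.

Pairs of points are well understood. Beliaev, Cammarota and Wigman showed that, for the random plane wave \cite{BCW1} and then for general isotropic planar fields \cite{BCW2}, the two-point correlation function has a finite positive limit on the diagonal. Hence pairs neither repel nor attract. See also \cite{Mu}, and \cite{AD} for higher dimensions. These results come from explicit expansions of the Kac--Rice integral, whose complexity grows quickly with $k$ and $d$.

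For large $k$ there is a developed theory in one variable. Longuet-Higgins \cite{LH} found that $k$ zeros of an analytic process fall in a short interval of length $R$ with probability $R^{k^2/2+O(k)}$. Overcrowding and concentration estimates for real zeros are in \cite{Pr,BDFZ}, and Krishnapur \cite{Kr} obtained the exact asymptotics for the zeros of the Gaussian entire function. In one variable, Rolle's theorem and Jensen's formula show that a function with many zeros is small on a whole neighbourhood.

Neither tool exists for $d\ge2$, where the size of an analytic map does not control the number of its zeros \cite{CS}. Even the finiteness of the moments of $\#\Cc_F(B(R))$ was a long-standing problem. The third moment was treated in \cite{BMM}, and all moments by Gass and Stecconi \cite{GS} and by Ancona and Letendre \cite{AL}; see \cite{AGLS} for the cumulants. For fixed $R$ these results bound \eqref{eq:question} by $O_p(k^{-p})$ for every $p$, and we know of no better published bound. The opposite event, that a large ball has no critical point, was recently studied by Hegde \cite{He}.

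In this paper we determine the asymptotics of the logarithm of \eqref{eq:question}, including the constant, in every dimension.

\subsection{Statement of the main results}

We assume that $F$ has a spectral density $S$ such that, for some $\alpha,c,C>0$,
\begin{equation}\label{eq:S}
c\,e^{-C|\xi|^\alpha}\le S(\xi)\le C e^{-c|\xi|^\alpha},\qquad \xi\in\R^d .
\end{equation}
Isotropy is not required. The Bargmann--Fock field, with covariance $e^{-|x|^2/2}$, has $\alpha=2$, and the covariance $(1+|x|^2)^{-(d+1)/2}$ gives $\alpha=1$.

\begin{theorem}\label{thm:main}
Let $F$ satisfy \eqref{eq:S}, and put $\lambda=\log\big(k^{(1-1/\alpha)/d}/R\big)$. As $\min(k,\lambda)\to\infty$,
\[
\log\Pb\big(\#\Cc_F(B(R))\ge k\big)=-\frac{1+o(1)}{(d+1)!}\,k^{1+1/d}\,\lambda .
\]
\end{theorem}

For the Bargmann--Fock field and a fixed ball this reads
\[
\log\Pb\big(\#\Cc_F(B(R))\ge k\big)\sim-\frac{k^{1+1/d}\log k}{2d\,(d+1)!},\qquad k\to\infty .
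\]
The constant has a simple origin. A polynomial of degree about $m=k^{1/d}$ can have $k$ critical points. The field resembles such a polynomial on a small ball $B(R)$ if its Taylor coefficient of each order $|\sigma|<m$ has size $R^{m-|\sigma|}$, and $\sum_{|\sigma|<m}(m-|\sigma|)\sim m^{d+1}/(d+1)!$. There are many other ways to produce $k$ critical points, for instance along a curve or in a hierarchy of sub-clusters. The content of the theorem is that none of them is cheaper.

For small balls the law is universal, and \eqref{eq:S} is not needed.

\begin{corollary}[Small balls]\label{cor:small}
For every $\gamma>0$ there is $k_0=k_0(d,\gamma)$ with the following property. Let $F$ be a $C^\infty$ centred stationary Gaussian field whose spectral measure is not supported on an algebraic hypersurface, and let $k\ge k_0$. Then for all sufficiently small $R$,
\[
R^{(1+\gamma)k^{1+1/d}/(d+1)!}\le\Pb\big(\#\Cc_F(B(R))\ge k\big)\le R^{(1-\gamma)k^{1+1/d}/(d+1)!}.
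\]
\end{corollary}

The corresponding probability for a Poisson process has order $R^{dk}$. So, in contrast to pairs in the plane, large clusters of critical points are strongly suppressed. The corollary covers every smooth isotropic field whose spectrum is not a finite union of spheres.

Our second theorem gives the order of the logarithm at all radii.

\begin{theorem}[All radii]\label{thm:all}
Let $F$ satisfy \eqref{eq:S}. There is $C_0$ such that, uniformly in $R>0$ and $k\ge C_0(1+R^d)$,
\[
-\log\Pb\big(\#\Cc_F(B(R))\ge k\big)\asymp k^{1+1/d}\log\Big(1+\frac{k^{(\alpha-1)/d}}{R^\alpha}\Big).
\]
\end{theorem}

In particular $\#\Cc_F(B(R))$ has finite exponential moments of every order. Also, as $R\to\infty$, having $aR^d$ critical points in $B(R)$, with $a$ large, has logarithmic cost of order $a^{1+\alpha/d}R^d$.

\begin{remark}
Our results do not cover the random plane wave, whose jets are degenerate, and they do not give the exact exponent for a fixed $k$.
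\end{remark}

The proof has two parts. In Sections \ref{sec:reg} and \ref{sec:deg} we show that $K$ critical points whose Hessian determinants are below $e^{-L}$ occur with probability at most $Ce^{-cKL}$. For this we apply the Kac--Rice formula only to a carefully chosen fraction of the points. The interpolation device is the classical Bezoutian, and the count of non-degenerate points that it yields is a form of the coarse B\'ezout theorem of \cite{BPPPSS,BPPSS}.

In Section \ref{sec:main} we obtain the constant from the fact that the critical values in a cluster almost coincide. This argument is a quantitative counterpart of three results of singularity theory: the L\^e--Saito theorem on deformations with constant Milnor number \cite{LS}, Lech's inequality \cite{Le}, and Teissier's inequalities for mixed multiplicities \cite{Te}. We use none of them directly. We also borrow Zaharjuta's submultiplicativity of Chebyshev constants \cite{Za} and the idea of Yomdin's quantitative Sard theorem \cite{Yo}.

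\section{Number of Regular Critical Points}\label{sec:reg}

Multiplying $R$ by a constant does not affect any of our statements. We therefore work with
\[
N(R)=\#(\Cc_F\cap\Lambda),\qquad \Lambda=[0,R)^d .
\]
We write $H_F$ for the Hessian. Almost surely all critical points are non-degenerate \cite[Proposition 6.5]{AW}, and none lies on $\partial\Lambda$. Except in Section \ref{sec:cor} we assume \eqref{eq:S}, and $c,C$ denote positive constants depending only on the law of $F$.

Let $\Hc$ be the Cameron--Martin space of $F$. We use two standard facts. First, if $h\in\Hc$ and $\mathcal S$ is a symmetric set of functions, then
\begin{equation}\label{eq:shift}
\Pb(F-h\in\mathcal S)\ge e^{-\|h\|_\Hc^2/2}\,\Pb(F\in\mathcal S).
\end{equation}
Second, by the Gaussian correlation inequality \cite{Ro}, the probability of an intersection of closed symmetric convex events is at least the product of their probabilities.

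Let $\Pc_M$ be the space of complex polynomials of degree at most $M$ in each of $d$ variables. The norm $\|p\|$ is the sum of the moduli of the coefficients; it is submultiplicative. Put $\tau_j=(a_0(j+1))^{j/\alpha}$ with $a_0$ a large constant, and
\[
\Ec_f(U)=\sum_\beta\tau_{|\beta|}^{-2}\int_U|\partial^\beta f|^2,\qquad
\chi_\nu(u)=\prod_{i=1}^d\Big(\frac{\sin u_i}{u_i}\Big)^\nu .
\]
The following routine estimates are proved in Appendix \ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
\textup{(i)} We have $\Ec_h(\R^d)\le C\|h\|^2_\Hc$, $\E\,\Ec_F(U)\le C\vol(U)$ and $\Pb(\Ec_F(U)\ge t)\le e^{C\vol(U)-ct}$.

\textup{(ii)} There is $a\ge1$ such that, if $\varphi$ is a smooth function $f$ or one of its second derivatives, and $x+[-1,1]^d\subseteq U$, then $|\varphi(x)|\le a\,\Ec_f(U)^{1/2}$ and
\[
\sum_{|\beta|=j}\frac{|\partial^\beta\varphi(x)|}{\beta!}\le\big(aj^{1/\alpha-1}\big)^j\,\Ec_f(U)^{1/2},\qquad j\ge1 .
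\]

\textup{(iii)} If $h\in L^2$ is real and $\widehat h$ is supported in $[-T,T]^d$, then $\|h\|_\Hc\le Ce^{CT^\alpha}\|h\|_{L^2}$. In particular, for real $p\in\Pc_t$ and an integer $\nu>t$, the function $h(x)=(p\chi_\nu)((x-z)/w)$ satisfies $\|h\|_\Hc\le Cw^{d/2}e^{C(\nu/w)^\alpha}\|p\|$.
\end{lemma}

Let $b=\max(5d,4|1-1/\alpha|)$. To a radius $R$ and an integer $D$ we attach
\[
w=e^{-b}a^{-1}D^{1-1/\alpha},\qquad s=D\big(b+\log^+(w/R)\big),\qquad L=L(D)=\frac{s}{5d}\ge D .
\]
The derivative of $\log s$ with respect to $\log D$ lies in $[3/4,5/4]$, so
\begin{equation}\label{eq:doubling}
3/2\le L(2D)/L(D)\le5/2 .
\end{equation}
Divide $\Lambda$ into $\lceil R/w\rceil^d$ half-open cubes of side $\rho=R/\lceil R/w\rceil$. Thus $\rho=R$ if $R\le w$, and $w/2<\rho\le w$ otherwise. Write $Q^+=Q+[-1,1]^d$, and call a cube $Q$ \emph{good} if $\Ec_F(Q^+)\le e^{2L}$. A critical point $x$ is \emph{$D$-regular} if it lies in a good cube and $|\det H_F(x)|\ge e^{-L}$. From now on ``$D$ large'' means larger than a constant independent of $R$.

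Let $Q$ have centre $z$, and let $\varphi$ be $F$ or an entry of $H_F$. Let $p$ be the Taylor polynomial of degree $D-1$ of $y\mapsto\varphi(z+\rho y)$. By Lemma \ref{lem:gauss}(ii) and the inequality $(D/j)^j\le e^D$,
\begin{equation}\label{eq:taylor}
\|p\|\le(a+De^D)\,\Ec_F(Q^+)^{1/2},\qquad
|\varphi(z+\rho y)-p(y)|\le e^{-s}\,\Ec_F(Q^+)^{1/2}
\end{equation}
whenever $z+\rho y\in Q$.

We say that a finite set $X\subset[-1,1]^d$ is \emph{$(M,s)$-interpolating} if there are $\ell_x\in\Pc_M$, $x\in X$, with $\|\ell_x\|\le e^s$ and $\ell_x(y)=\delta_{xy}$ on $X$. Taking real parts of the coefficients, we may assume that the $\ell_x$ are real.

\begin{lemma}\label{lem:bez}
For $D$ large, the $D$-regular points of a cube $Q$ form a $(dD,s)$-interpolating set in the coordinate $y=(x-z)/\rho$. In particular there are at most $(dD+1)^d$ of them, and the number of $D$-regular points in $\Lambda$ is at most $C\max(D,RD^{1/\alpha})^d$.
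\end{lemma}

\begin{proof}
We may assume that $Q$ is good. Write $H(y)=H_F(z+\rho y)$, and let $T$ be its Taylor polynomial of degree $D-1$. By \eqref{eq:taylor}, the entries of $T$ have norm at most $e^{3L}$, and the entries of $H-T$ are at most $e^{L-s}$ on the cube. For a regular point $x$ put
\[
\tilde\ell_x(y)=\frac1{\det H(x)}\det\int_0^1T\big(x+t(y-x)\big)\,dt .
\]
Then $\tilde\ell_x\in\Pc_{dD}$ and $\|\tilde\ell_x\|\le d!\,e^{(3d+1)L}$.

If $y\ne x$ is another critical point, the matrix $\int_0^1H(x+t(y-x))\,dt$ annihilates $y-x$, so its determinant is zero. For $y=x$ this matrix is $H(x)$. Hence, for regular $x$ and $y$,
\[
|\tilde\ell_x(y)-\delta_{xy}|\le Ce^{L}e^{3(d-1)L}e^{L-s}\le Ce^{-2L}.
\]
On any set of at most $(dD+1)^d+1$ regular points, the matrix $(\tilde\ell_x(y))$ therefore differs from the identity by a matrix with absolute row and column sums at most $1/2$. It is invertible, so the set has at most $\dim\Pc_{dD}=(dD+1)^d$ points. Applying the inverse matrix gives exact Lagrange polynomials of norm at most $2\,d!\,e^{(3d+1)L}\le e^s$.
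\end{proof}

\section{Nearly Degenerate Critical Points}\label{sec:deg}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:deg}
For $D$ large, $R>0$ and $K\ge\max(1,R^de^{-L/16})$, the probability that $\Lambda$ contains at least $K$ critical points that are not $D$-regular is at most $Ce^{-cKL}$.
\end{proposition}

\subsection{On the Kac--Rice bound for factorial moments}

For $Y=(x_1,\dots,x_n)$ let $\Gamma(Y)$ be the covariance matrix of $(\nabla F(x_1),\dots,\nabla F(x_n))$.

\begin{lemma}\label{lem:KR}
The expected number of tuples $Y\in\Lambda^n$ of critical points with $\det\Gamma(Y)>T^{-2n}$ and $|\det H_F(x_i)|<\epsilon$ for all $i$ is at most $(\epsilon TR^d)^n$.
\end{lemma}

\begin{proof}
These tuples are non-degenerate zeros of the map $Y\mapsto(\nabla F(x_i))_i$, whose Jacobian is $\prod_i\det H_F(x_i)$. Their number is therefore at most
\[
\liminf_{t\to0}\ \frac{\epsilon^n}{(2t)^{dn}}\vol\big\{Y\in\Lambda^n:\ \det\Gamma(Y)>T^{-2n},\ |\nabla F(x_i)|_\infty<t\ \text{for all }i\big\}.
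\]
For such $Y$ the density of $(\nabla F(x_i))_i$ is at most $T^n$. Fatou's lemma concludes the proof.
\end{proof}

The lemma is useful only when $T$ is much smaller than $1/\epsilon$, which Lemma \ref{lem:bez} alone does not provide. We get there by discarding a fixed proportion of the points, using the following result from Appendix \ref{app:thin}.

\begin{lemma}[Thinning]\label{lem:thin}
Let $M\ge1$ be an integer, $s\ge M$ and $0<\delta<1$. Every $(M,s)$-interpolating set $X$ contains a $(\delta M,\delta s)$-interpolating subset with at least $c_d\,\delta^d\,\#X$ points.
\end{lemma}

\begin{lemma}\label{lem:free}
There is $c_1>0$ such that, for $D$ large, every set $X$ of $D$-regular points has a subset $Y$ with $\#Y\ge c_1\#X$ in which any $n\ge1$ distinct points $Y'$ satisfy $\det\Gamma(Y')>e^{-nL/4}$.
\end{lemma}

\begin{proof}
We use a small constant $\delta$ and a large integer $\Delta$; the constants $C$ below depend on neither. Split the cubes into $\Delta^d$ classes according to their position modulo $\Delta$, and keep the class containing the most points of $X$. In each cube of this class apply Lemmas \ref{lem:bez} and \ref{lem:thin}, and let $Y$ be the union of the resulting subsets. Then $\#Y\ge c_d\delta^d\Delta^{-d}\#X$.

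Put $t=\lceil\delta dD\rceil$ and $\nu=4t$. Let $y\in Y$ lie in the cube with centre $z$, and let $\ell_y$ be its Lagrange polynomial for the points of $Y$ in that cube. With $u(x)=(x-z)/w$, define for $1\le i\le d$
\[
h_{y,i}(x)=\ell_y\Big(\frac{x-z}\rho\Big)^2(x_i-y_i)\,\frac{\chi_\nu(u(x))}{\chi_\nu(u(y))}.
\]
The gradient of $h_{y,i}$ is the $i$-th basis vector at $y$, and it vanishes at the other points of $Y$ in the same cube.

We have $\log(w/\rho)\le s/D$ and $\chi_\nu(u(y))\ge e^{-d\nu}$. Hence $h_{y,i}=(p\chi_\nu)(u)$ with $p\in\Pc_{2t+1}$ and $\|p\|\le2we^{C\delta s}$. Also $(\nu/w)^\alpha\le C\delta^\alpha D$. By Lemma \ref{lem:gauss}(iii), we can fix $\delta$ so that, for $D$ large,
\[
\|h_{y,i}\|_\Hc\le Cw^{1+d/2}e^{C(\delta+\delta^\alpha)s}\le e^{L/(16d)}.
\]

If there is more than one cube, then $s=bD$, so $\delta s\le Ct$, and $\rho>w/2$. A point $x$ of the cube with centre $z+\Delta\rho j$, $j\in\mathbb Z^d\setminus\{0\}$, then has $|u(x)|_\infty\ge\Delta|j|_\infty/4$. The function $\sin u/u$ is bounded by $1/\max(1,|u|)$, and its derivative by twice that. Therefore
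\[
|\nabla h_{y,i}(x)|\le e^{Ct}\big(\Delta|j|_\infty/4\big)^{-(2t-1)}.
\]
Fix $\Delta\ge8e^C$. Each cube has at most $(dD+1)^d$ points of $Y$. So, for $D$ large, the sum of $|\partial_l h_{y,i}(x)|$ over all $l$ and all $x\in Y\setminus\{y\}$ is at most $1/2$.

By Gershgorin's theorem, the matrix $(\partial_lh_{y,i}(x))$ with $x,y\in Y'$ has determinant of modulus at least $2^{-dn}$. The matrix $\Gamma(Y')$ is the Gram matrix of the functionals $h\mapsto\partial_lh(x)$ on $\Hc$. The Cauchy--Schwarz inequality in the exterior power of $\Hc$ gives
\[
2^{-dn}\le\det\Gamma(Y')^{1/2}\prod_{y,i}\|h_{y,i}\|_\Hc\le\det\Gamma(Y')^{1/2}e^{nL/16},
\]
and the claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:deg}}

Let $D_j=2^jD$ and $L_j=L(D_j)$. Every critical point is $D_j$-regular for large $j$. If $x$ is not $D$-regular, let $j\ge1$ be the first index for which it is $D_j$-regular. Then one of the following holds:
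\begin{itemize}
\item[(a)] $x$ lies in a cube of level $j-1$ that is not good;
\item[(b)] $|\det H_F(x)|<e^{-L_{j-1}}\le e^{-2L_j/5}$.
\end{itemize}

At level $j-1$ the sets $Q^+$ overlap at most $D_j^C$ times, so at most $D_j^Ce^{-2L_{j-1}}\Ec_F(\Lambda^+)$ cubes are not good. Each of them meets at most $C$ cubes of level $j$. By Lemma \ref{lem:bez}, the total number of points of type (a) is at most
\[
\Ec_F(\Lambda^+)\sum_{j\ge1}D_j^Ce^{-2L_{j-1}}\le e^{-L}\,\Ec_F(\Lambda^+).
\]
By Lemma \ref{lem:gauss}(i), this is at least $K/2$ with probability at most
\[
\exp\big(C(R+2)^d-cKe^L\big)\le e^{-KL}.
\]

Otherwise, for some $j$ there are at least $K/(4j^2)$ points of type (b) with index $j$. Let $n=\lceil c_1K/(4j^2)\rceil$. By Lemma \ref{lem:free}, some $n$ of these points have $\det\Gamma>e^{-nL_j/4}$. By Lemma \ref{lem:KR}, this has probability at most
\[
\frac1{n!}\big(e^{-2L_j/5}e^{L_j/8}R^d\big)^n\le\Big(\frac{eR^d}n\,e^{-L_j/4}\Big)^n\le e^{-nL_j/8}.
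\]
The last step uses $R^d/n\le Cj^2e^{L/16}$ and $L_j\ge\max(L,2^jD)$. By \eqref{eq:doubling}, $nL_j\ge cjKL$. Summing over $j$ finishes the proof. \qed

\section{Proof of Theorem \ref{thm:main}: the exact constant}\label{sec:main}

Put
\[
m=k^{1/d},\qquad\omega=m^{1-1/\alpha},\qquad r=R/\omega=e^{-\lambda},\qquad\Psi=m\lambda,\qquad f(u)=F(\omega u).
\]
We count the critical points of $f$ in $[0,r)^d$, and we must show that the logarithm of the probability is asymptotic to $-k\Psi/(d+1)!$.

We fix a small $\gamma>0$, and later some further parameters. The symbols $O$ and $o$ refer to the limit $\min(m,\lambda)\to\infty$ with all parameters fixed. Note that $e^{O(m)}$, $r^{-O(1)}$ and $\Psi^{O(1)}$ are all $e^{o(\Psi)}$.

\subsection{Taylor coefficients}

Let $D=O(m)$ be an integer, and let $P=\sum_{|\sigma|\le D}a_\sigma u^\sigma$ be the Taylor polynomial of $f$ at the origin. Let $U=[-\omega-1,\omega+1]^d$. By Lemma \ref{lem:gauss}(ii),
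\begin{equation}\label{eq:der}
\sum_{|\sigma|\le D+3}\frac{|\partial^\sigma f(u)|}{\sigma!}\le e^{O(m)}\,\Ec_F(U)^{1/2},\qquad u\in[-1,1]^d .
\end{equation}
The same bound holds with any $h\in\Hc$ in place of $F$.

\begin{lemma}\label{lem:jets}
Every real polynomial $p$ of total degree at most $D$ is the Taylor polynomial of degree $D$ of $h(\omega\,\cdot)$ for some $h\in\Hc$ with $\|h\|_\Hc\le e^{O(m)}\|p\|$. Consequently, any $n$ of the coefficients $a_\sigma$ have conditional density at most $e^{O(m)n}$ given the others.
\end{lemma}

\begin{proof}
Take $\nu=D+1$ and $h(\omega u)=\tilde p(u)\chi_\nu(u)$, where $\tilde p$ is the Taylor polynomial of degree $D$ of $p/\chi_\nu$. The Taylor coefficients of $u/\sin u$ are absolutely summable, so $\|\tilde p\|\le C^\nu\|p\|$. Since $(\nu/\omega)^\alpha=O(m)$, Lemma \ref{lem:gauss}(iii) gives the first claim.

It follows that $\sum p_\sigma a_\sigma$ has standard deviation at least $\sum p_\sigma^2/\|h\|_\Hc$. Hence the covariance matrix of $(a_\sigma)$ is at least $e^{-O(m)}$ times the identity. Its Schur complements obey the same bound.
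\end{proof}

\subsection{The lower bound}

Let $M=\lceil m\rceil$ and $D=\lceil(1+\gamma)m\rceil+1$. The polynomial $p_0(y)=\prod_{j=1}^M(y-(j-\frac12)/M)$ alternates in sign at the points $0,\frac1M,\dots,1$, and its modulus there is at least $e^{-O(m)}$. Let $p$ be the polynomial with $p(0)=0$ and $\partial_ip(u)=r^Mp_0(u_i/r)$ for all $i$. Then $\|p\|\le d2^M$. By Lemma \ref{lem:jets} there are $\mu\ge e^{-O(m)}$ and $h$ with $\|h\|_\Hc\le1$ such that $h(\omega\,\cdot)$ has Taylor polynomial $\mu p$.

Let $\mathcal S$ be the symmetric event on which $|a_\sigma|\le r^{D-|\sigma|}$ for all $|\sigma|\le D$ and $\Ec_F(U)\le2\,\E\,\Ec_F(U)$. If $F-h\in\mathcal S$, then \eqref{eq:der} gives, on $[0,r]^d$,
\[
|\nabla f-\mu\nabla p|\le e^{o(\Psi)}r^D\le e^{-\gamma\Psi/2}r^M .
\]
So $\partial_if$ has the sign of $\partial_ip$ on the hyperplanes $u_i=jr/M$. By the Poincar\'e--Miranda theorem, $f$ has a critical point inside each of the $M^d\ge k$ cells of this grid.

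By \eqref{eq:der} the $a_\sigma$ have variance at most $e^{O(m)}$. Thus \eqref{eq:shift} and the correlation inequality give
\begin{align*}
\log\Pb(N(R)\ge k)&\ge-\lambda\sum_{|\sigma|\le D}(D-|\sigma|)-O(km)\\
&=-\frac{(1+\gamma)^{d+1}+o(1)}{(d+1)!}\,k\Psi .
\end{align*}
Letting $\gamma\to0$ proves the lower bound.

\subsection{Reduction to a polynomial}\label{sec:red}

Apply Proposition \ref{prop:deg} with degree $\lceil4dAm\rceil$, for which $L=(\frac45+o(1))A\Psi$. It shows that we can fix $A=A(\gamma)\ge1$ so that, with probability at least $1-e^{-k\Psi}$, fewer than $\gamma k$ critical points in $\Lambda$ have $|\det H_F|<e^{-A\Psi}$. Put
\[
D=\lceil20Am\rceil,\qquad\theta=e^{-2A\Psi},\qquad K=\lceil(1-\gamma)k\rceil .
\]
By Lemma \ref{lem:gauss}(i), $\Ec_F(U)\le\lambda^2e^m$ with probability at least $1-e^{-k\Psi}$. On this event the left side of \eqref{eq:der}, and hence $\|P\|$, is bounded by a deterministic number $\Theta=e^{o(\Psi)}$, $\Theta\ge1$. Define
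\[
g=P+\Theta\sum_{i=1}^du_i^{D+1},\qquad G=\nabla g:\C^d\to\C^d .
\]
If $\|P\|\le\Theta$, then $|G(u)|_\infty\ge|u|_\infty^D$ for $|u|_\infty\ge1$. So $G$ is a proper map of degree $D^d$, and $\{|G|_\infty<1\}$ lies in the unit polydisc.

Each connected component of $\{|G|_\infty<\eta\}$ is a finite branched covering of the polydisc of radius $\eta$. Its number of sheets is called its \emph{degree}, and the degrees add up to $D^d$. Symmetric polynomials in the values of a holomorphic function on the fibres, counted with multiplicity, are holomorphic on the polydisc; see \cite[Chapter 15]{Ru}.

We use the inverse function theorem in the following form, for small $\theta$.
\begin{itemize}
\item[$(*)$] Let $\nabla\varphi(x)=0$ and $\|H_\varphi(x)^{-1}\|\le1/\theta$, and let the third derivative of $\varphi$ have norm at most $1/\theta$ within distance $\theta^2$ of $x$. Then $\nabla\varphi$ is injective within distance $\theta^2/2$ of $x$. Moreover, every function within $\theta^4$ of $\varphi$ in $C^2$ has a critical point within $2\theta^3$ of $x$, where its Hessian is $H_\varphi(x)+O(\theta^2)$.
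\end{itemize}

On the second event above, $f-g$ has $C^2$ norm at most $e^{o(\Psi)}r^D\le\theta^4$ on $[-3r,3r]^d$. So $(*)$ turns distinct critical points with $|\det H_F|\ge e^{-A\Psi}$ into distinct real zeros $x$ of $G$, with $|\det G'(x)|\ge\theta$ and $\|G'(x)^{-1}\|\le2/\theta$. On the complex ball of radius $\theta^2/4$ about such a zero, $G$ is injective and $|G(u)|\ge\theta|u-x|/4$. Hence the component of $\{|G|_\infty<\theta^4\}$ containing $x$ has degree one.

Thus $\Pb(N(R)\ge k)\le\Pb(\mathcal A)+2e^{-k\Psi}$, where $\mathcal A$ is the following event: $\|P\|\le\Theta$, and $G$ has a set $X$ of $K$ real zeros $x$ such that $|x|_\infty\le2r$, $|\det G'(x)|\ge\theta$, and the component of $\{|G|_\infty<\theta^4\}$ containing $x$ has degree one. The upper bound in Theorem \ref{thm:main} follows by letting $\gamma\to0$ in the next proposition.

\begin{proposition}\label{prop:poly}
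For $\min(m,\lambda)$ large enough,
\[
\log\Pb(\mathcal A)\le-\frac{K^{1+1/d}\lambda}{(d+1)!}+5\gamma k\Psi .
\]
\end{proposition}

\subsection{Proof of Proposition \ref{prop:poly}}

Fix an integer $q\ge\max(d,17A/\gamma)$. Then fix $\epsilon\in(0,1)$ with $3\epsilon(22A)^d\le\gamma$, and put $J=\lceil8A/\epsilon\rceil$. Finally fix an integer $\kappa\ge10AJ(22A)^d/\gamma$. Note that $(D+1)^d\le(22A)^dk$. Put
\[
W=\frac{K^{1+1/d}\lambda}{(d+1)!}-\gamma k\Psi ,
\]
which is positive for small $\gamma$.

Any given $v\in\C^d$ is almost surely a regular value of $G$. Indeed, the critical values lie in an algebraic hypersurface, and the linear coefficients of $P$, which have a conditional density, translate this hypersurface by a real vector. Only finitely many deterministic values $v$ occur below, including $0$, and we assume that they are all regular. Steps 1 to 3 are deterministic and take place on $\mathcal A$.

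\smallskip
\emph{Step 1: clusters and their critical values.}
Let $\eta_j=e^{-j\epsilon\Psi}$, and call the components of $\{|G|_\infty<\eta_j\}$ the components of level $j$. For $x\in X$ let $j(x)$ be the least $j\ge0$ for which the component of level $j$ containing $x$ has degree at most $\kappa$. Since $\eta_J\le\theta^4$, we have $j(x)\le J$. Let $U_x$ be the component of level $j(x)+1$ containing $x$, and put $\eta_x=\eta_{j(x)+1}\ge e^{-10A\Psi}$. We claim that
\begin{equation}\label{eq:loc}
U_x\subseteq\{|u|_\infty\le3r\}.
\end{equation}

Let $V\supseteq U_x$ be the component of level $j(x)$, and let $u\in U_x$. The function
\[
v\mapsto\prod_{u'\in V,\ G(u')=v}(u_i-u_i')
\]
is holomorphic and bounded by $2^\kappa$ for $|v|_\infty<\eta_{j(x)}$, and it vanishes at $G(u)$. By the Schwarz lemma, its modulus at $0$ is at most $2^{\kappa+1}e^{-\epsilon\Psi}$. So $u_i$ lies within $4e^{-\epsilon\Psi/\kappa}$ of one of at most $\kappa$ points that do not depend on $u$. As $U_x$ is connected, its $i$-th projection has diameter at most $8\kappa e^{-\epsilon\Psi/\kappa}\le r$. This proves \eqref{eq:loc}.

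Next put $\hat g(u)=g(u)-u\cdot G(u)$, so that $d\hat g=-u\cdot dG$. Let $V$ be any component of level $j\ge0$. For a dense set of $u\in V$, the segment $[0,G(u)]$ avoids the critical values of $G$, which have real codimension at least two. The segment then lifts to a path in $V$ from $u$ to a zero of $G$, along which $\hat g$ changes by at most $d\eta_j$. Hence the connected set $\hat g(V)$ is covered by $D^d$ closed discs of radius $d\eta_j$, and its diameter is at most $2dD^d\eta_j$.

If $j(x)\ge1$, the component of level $j(x)-1$ containing $x$ has degree larger than $\kappa$. There are at most $JD^d/\kappa$ such components in all. In each of them choose a point of $X$, and round the value of $g$ there to a multiple of $\eta_J$. Let $c_x$ be the number obtained from the component of $x$, and put $c_x=0$ if $j(x)=0$. In the latter case we use that $|\hat g|\le e^{o(\Psi)}$ on the unit polydisc. In both cases
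\begin{equation}\label{eq:values}
|\hat g(u)-c_x|\le e^{3\epsilon\Psi}\eta_x,\qquad u\in U_x .
\end{equation}
The numbers $c_x$ take at most $JD^d/\kappa+1$ different values, all in a deterministic set with at most $e^{10A\Psi}$ elements.

\smallskip
\emph{Step 2: a large Vandermonde determinant.}
For $x\in X$ let
\[
\ell_x(u)=\frac1{\det G'(x)}\det\int_0^1G'\big(x+t(u-x)\big)\,dt .
\]
As in Lemma \ref{lem:bez}, $\ell_x(x)=1$, and $\ell_x$ vanishes at every other complex zero of $G$. Also $\|\ell_x\|\le e^{3A\Psi}$.

Consider the pairs $(x,\beta)$ with $x\in X$ and $\beta$ a multi-index with $|\beta|<q$. Their number is $n=Kn_q$, where $n_q=\binom{q+d-1}d\ge q^d/d!$. The polynomials $h_{x,\beta}=G^\beta\ell_x$ have total degree at most $2qD$ and norm at most $e^{4A\Psi}$. For a polynomial $h$, let $t_{x,\beta}(h)$ be the coefficient of $v^\beta$ in the Taylor series at $0$ of
\[
h^x(v)=\sum_{u\in U_x,\ G(u)=v}h(u)\ell_x(u),\qquad|v|_\infty<\eta_x .
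\]
We have $(h_{x,\beta})^{x'}(v)=v^\beta(\ell_x)^{x'}(v)$ and $(\ell_x)^{x'}(0)=\delta_{xx'}$. So, when the pairs are ordered by $|\beta|$, the $n\times n$ matrix $(t_{x',\beta'}(h_{x,\beta}))$ is triangular with unit diagonal. Its determinant is $1$.

Let $N_0=\lceil\Psi^{d+2}\rceil$ and $\mathbb T(\eta)=\{v:\ v_i^{N_0}=(\eta/2)^{N_0}\text{ for all }i\}$. Replace $t_{x,\beta}(h)$ by the average of $v^{-\beta}h^x(v)$ over $\mathbb T(\eta_x)$. By Cauchy's estimates, the entries of the matrix are at most $e^{O(\Psi)}$, and they change by at most $2^{-N_0}e^{O(\Psi)}$. Since $n=O(\Psi^d)$, the new determinant has modulus at least $1/2$.

The new functional with index $(x,\beta)$ is a combination of evaluations at points $u\in U_x$ with $G(u)\in\mathbb T(\eta_x)$. The moduli of its coefficients add up to at most $\kappa2^qe^{3A\Psi}\eta_x^{-|\beta|}$. Expand the determinant multilinearly in these evaluations and in the monomials of the $h_{x,\beta}$. We obtain a set $Z$ of $n$ such points, one for each pair $(x,\beta)$, and a set $\Sigma_0$ of $n$ exponents of total degree at most $2qD$, for which $\mathcal V=|\det(u^\sigma)_{u\in Z,\sigma\in\Sigma_0}|$ satisfies
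\[
\mathcal V\ge e^{-8A\Psi n}\prod_{x,\beta}\eta_x^{|\beta|}.
\]
For the point $u\in Z$ with index $(x,\beta)$ write $\eta_u=\eta_x$ and $c_u=c_x$. Put $E=\sum_{x\in X}\log(1/\eta_x)$. Since $\sum_{|\beta|<q}|\beta|=\frac d{d+1}(q-1)n_q$,
\begin{equation}\label{eq:Vlow}
\log\mathcal V\ge-\tfrac d{d+1}\,qn_qE-8A\Psi n .
\end{equation}

On the other hand, \eqref{eq:loc} gives $\mathcal V\le n!\,(3r)^{\sum_{\Sigma_0}|\sigma|}$. Among subsets of $\R_+^d$ of volume $n$, the simplex of side $(d!\,n)^{1/d}\ge qK^{1/d}$ minimises the integral of the sum of the coordinates. Comparing it with the union of the cubes $\sigma+[0,1]^d$, we get $\sum_{\Sigma_0}|\sigma|\ge\frac d{d+1}qK^{1/d}n-dn$. Hence
\[
\log\mathcal V\le-\tfrac d{d+1}\,qK^{1/d}\lambda n+o(\Psi)n .
\]
Together with \eqref{eq:Vlow}, this yields $E\ge K^{1+1/d}\lambda-18A\Psi K/q$. Using \eqref{eq:Vlow} once more,
\begin{equation}\label{eq:Vq}
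\log\Big(\mathcal V\prod_{u\in Z}\eta_u^{-q}\Big)\ge qn_q\Big(\frac E{d+1}-\frac{8A\Psi K}q\Big)\ge q\,n_q\,d!\,W\ge q^{d+1}W .
\end{equation}

\smallskip
\emph{Step 3: removing the power $q$.}
For $l\in\{1,q\}$ define a Hilbert norm on polynomials $p=\sum p_\sigma u^\sigma$ by
\[
|p|_l^2=\sum_\sigma|p_\sigma|^2+\sum_{u\in Z}|p(u)|^2\eta_u^{-2l}.
\]
Order the monomials by total degree, and then lexicographically. Let $T_l(\sigma)\ge1$ be the distance in this norm from $u^\sigma$ to the span of the earlier monomials. Computing a Gram determinant by the Gram--Schmidt process and by the Cauchy--Binet formula, we find
\begin{equation}\label{eq:gram}
\prod_{|\sigma|\le M}T_l(\sigma)^2=\sum_{Y,\Sigma}\big|\det(u^\sigma)_{u\in Y,\sigma\in\Sigma}\big|^2\prod_{u\in Y}\eta_u^{-2l}.
\end{equation}
The sum is over all $Y\subseteq Z$ and $\Sigma\subseteq\{|\sigma|\le M\}$ of equal size.

Let $|\sigma|\le2D$, and let $p$ be the polynomial with leading term $u^\sigma$ that attains $T_1(\sigma)$. Then $\|p\|\le m^{O(1)}T_1(\sigma)$, and $|p(u)|\le\eta_uT_1(\sigma)$ on $Z$. For $\sigma'\in\{0,\dots,q-1\}^d$ the polynomial $u^{\sigma'}p^q$ has leading term $u^{q\sigma+\sigma'}$. Hence
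\[
T_q(q\sigma+\sigma')\le m^{O(1)}T_1(\sigma)^q .
\]
Every exponent of total degree at most $2qD$ has the form $q\sigma+\sigma'$. So \eqref{eq:Vq} and \eqref{eq:gram} give
\[
q^{d+1}W\le\sum_{|\sigma|\le2qD}\log T_q(\sigma)\le q^{d+1}\sum_{|\sigma|\le2D}\log T_1(\sigma)+o(k\Psi).
\]
For $|\sigma|>D$ we have $T_1(\sigma)^2\le1+n(3r)^{2D}e^{20A\Psi}\le2$, so these terms are negligible.

Now use \eqref{eq:gram} with $l=1$ and $M=D$. The sum has $2^{O(k)}$ terms; take the largest, and split each row of its determinant into real and imaginary parts. We obtain a set $\Sigma\subseteq\{|\sigma|\le D\}$ of some size $n'\le(D+1)^d$, points $u^{(1)},\dots,u^{(n')}$ of $Z$, and maps $\pi_i\in\{\operatorname{Re},\operatorname{Im}\}$ such that
\begin{equation}\label{eq:jac}
\Big|\det\big(\pi_i((u^{(i)})^\sigma)\big)_{i\le n',\,\sigma\in\Sigma}\Big|\ge e^{W-\gamma k\Psi}\prod_i\eta^{(i)}.
\end{equation}
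Here $\eta^{(i)}$ is the number $\eta_u$ attached to $u^{(i)}$, and we define $c^{(i)}$ in the same way. With $v^{(i)}=G(u^{(i)})\in\mathbb T(\eta^{(i)})$, inequality \eqref{eq:values} gives
\begin{equation}\label{eq:box}
\big|\pi_i\big(g(u^{(i)})-v^{(i)}\cdot u^{(i)}-c^{(i)}\big)\big|\le e^{3\epsilon\Psi}\eta^{(i)}.
\end{equation}

\smallskip
\emph{Step 4: the probability.}
Call $\Sigma$ together with $(\pi_i,\eta^{(i)},v^{(i)},c^{(i)})_{i\le n'}$ the \emph{data}. The points $u^{(i)}$ are not part of the data. By Step 1 and the choice of $\kappa$, the set of values taken by the $c^{(i)}$ can be chosen in at most $e^{\gamma k\Psi+o(k\Psi)}$ ways. Given this set, there are $\Psi^{O(k)}=e^{o(k\Psi)}$ choices for the data.

Fix the data and the coefficients $a_\sigma$ with $\sigma\notin\Sigma$, and let $\mathbf a=(a_\sigma)_{\sigma\in\Sigma}\in\R^{n'}$. Consider the tuples $(\mathbf a,u^{(1)},\dots,u^{(n')})$ for which $G(u^{(i)})=v^{(i)}$ and $G'(u^{(i)})$ is invertible for every $i$. They form a real manifold on which $\mathbf a$ is a local coordinate. On this manifold define
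\[
\Phi=\Big(\pi_i\big(g(u^{(i)})-v^{(i)}\cdot u^{(i)}\big)\Big)_{i\le n'} .
\]
Since $u^{(i)}$ is a critical point of $g(u)-v^{(i)}\cdot u$, the derivative of $\Phi$ with respect to $\mathbf a$ is exactly the matrix in \eqref{eq:jac}.

The points where this derivative is invertible and $\Phi$ takes a given value are non-degenerate solutions of $(2d+1)n'$ real equations of degree at most $D+1$ in as many unknowns. By B\'ezout's theorem there are at most $(D+1)^{(2d+1)n'}$ of them. By the area formula, the set of $\mathbf a$ for which some point of the manifold satisfies \eqref{eq:jac} and \eqref{eq:box} has Lebesgue measure at most
\[
(D+1)^{(2d+1)n'}\,\frac{\prod_i2e^{3\epsilon\Psi}\eta^{(i)}}{e^{W-\gamma k\Psi}\prod_i\eta^{(i)}}\le e^{-W+2\gamma k\Psi+o(k\Psi)}.
\]
By Lemma \ref{lem:jets}, the conditional density of $\mathbf a$ is at most $e^{o(k\Psi)}$. Summing over the data gives $\log\Pb(\mathcal A)\le-W+3\gamma k\Psi+o(k\Psi)$. This proves Proposition \ref{prop:poly}, and with it Theorem \ref{thm:main}. \qed

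\section{Proofs of Theorem \ref{thm:all} and Corollary \ref{cor:small}}

\subsection{All radii}

Keep $m=k^{1/d}$. The claimed order is $km\log(1+e^{\alpha\lambda})$. By Theorem \ref{thm:main}, there is $\lambda_0$ such that the claim holds for $\lambda\ge\lambda_0$, provided $C_0$ is large. So let $\lambda<\lambda_0$, and put $D_*=(m/R)^\alpha=me^{\alpha\lambda}$. Then $C_0^{\alpha/d}\le D_*\le Cm$, and the claimed order is $kD_*$.

For the upper bound take $D=\lfloor c_2D_*\rfloor$, with $c_2$ so small that Lemma \ref{lem:bez} allows at most $k/2$ regular points. Proposition \ref{prop:deg} with $K=k/2$ gives $\Pb(N(R)\ge k)\le Ce^{-ckD_*}$.

For the lower bound let $M=\lceil m\rceil$ and
\[
h(x)=\mu\,\chi_1(x/R)\prod_{i=1}^d\sin(\pi Mx_i/R).
\]
By Lemma \ref{lem:gauss}(iii), we have $\|h\|_\Hc^2\le CR^d\le Ck$ for a suitable $\mu=e^{-CD_*}$. Divide $\Lambda$ into $M^d$ equal cells. The function $h$ vanishes on their boundaries, and $|h|\ge\mu(\sin1)^d$ at their centres.

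Take $D=\lceil C_2D_*\rceil$ with $C_2$ so large that $2e^{-L}<\mu(\sin1)^d$. If $\sup_\Lambda|F-h|\le e^{-L}$, then $|F|$ has a positive interior maximum in every cell, so $N(R)\ge k$. Since $D_*\le Cm$, we have $L\le CD_*$ and $\lceil R/w\rceil^dD^d\le Ck$.

Now require that every cube of Section \ref{sec:reg} is good, and that in every cube all the Taylor coefficients $\rho^{|\beta|}\partial^\beta F(z)/\beta!$ with $|\beta|<D$ have modulus at most $e^{-2L}$. By \eqref{eq:taylor}, this implies $\sup_\Lambda|F|\le e^{-L}$. Each cube is good with probability at least $1/2$. Each coefficient has standard deviation at most $Ce^D$, so its condition has probability at least $e^{-4L}$. By the correlation inequality, $\Pb(\sup_\Lambda|F|\le e^{-L})\ge e^{-CkD_*}$. Inequality \eqref{eq:shift} completes the proof. \qed

\subsection{Small balls}\label{sec:cor}

Let $F$ and $\tilde F$ be two fields as in Corollary \ref{cor:small}. Fix $k$ and $A\ge1$, and put $D=\lceil20A\rceil$ and $\theta=R^{2A}$. By the hypothesis on the spectral measures, the Taylor polynomials $P$ and $\tilde P$ of degree $D$ are non-degenerate Gaussian vectors. Multiplying $\tilde F$ by a large constant does not change its critical points, and makes the density of $P$ at most a constant multiple of that of $\tilde P$.

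Outside an event of probability $O(R^A)$, both fields have $C^{D+1}$ norm at most $\log(1/R)$ on $[-1,1]^d$, and all critical points of $F$ in $\Lambda$ have $|\det H_F|\ge R^A$. The latter follows from Lemma \ref{lem:KR} with $n=1$, whose proof does not use \eqref{eq:S}. Both fields are then within $\theta^4/2$ of their Taylor polynomials in $C^2([-R,2R]^d)$.

Call a polynomial \emph{crowded} if every function within $\theta^4/2$ of it in this norm has at least $k$ critical points in $(-R,2R)^d$. Outside the exceptional event, $N_F(R)\ge k$ implies that $P$ is crowded, by $(*)$. Likewise, if $\tilde P$ is crowded, then $\tilde F$ has at least $k$ critical points in $(-R,2R)^d$. Therefore, as $R\to0$,
\[
\Pb(N_F(R)\ge k)\le O(1)\,\Pb(N_{\tilde F}(3R)\ge k)+O(R^A).
\]
Take $A=2k^{1+1/d}$. Let first $\tilde F$, and then $F$, be the Bargmann--Fock field, and apply Theorem \ref{thm:main}. \qed

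\appendix

\section{Gaussian estimates}\label{app:gauss}

We prove Lemma \ref{lem:gauss}. Up to a constant factor, $\|h\|_\Hc^2=\int|\widehat h|^2/S$. Let $\psi(\xi)=\sum_\beta\tau_{|\beta|}^{-2}|\xi^\beta|^2$. For every $c>0$ we have $|\xi|^{2j}e^{-c|\xi|^\alpha}\le(C(j+1))^{2j/\alpha}$. So, if $a_0$ is large, \eqref{eq:S} gives $\psi S\le Ce^{-c|\xi|^\alpha}$.

The first two bounds in (i) follow from Plancherel's theorem and from stationarity. They say that $\Ec_F(U)=\sum_i\mu_i\zeta_i^2$, with independent standard Gaussian $\zeta_i$, $\max_i\mu_i\le C$ and $\sum_i\mu_i\le C\vol(U)$. Hence $\E\,e^{c\Ec_F(U)}\le e^{C\vol(U)}$, which gives the third bound.

For (ii), the Sobolev inequality gives $|\partial^\beta\varphi(x)|\le C\tau_{|\beta|+d+2}\,\Ec_f(U)^{1/2}$. It remains to use $\sum_{|\beta|=j}1/\beta!=d^j/j!$ and $\tau_{j+d+2}\le C^jj^{j/\alpha}$ for $j\ge1$.

The first bound in (iii) follows from the lower bound on $S$. The second follows because $|p\chi_\nu|\le\|p\|\prod_i\max(1,|u_i|)^{-1}$, and the Fourier transform of $p\chi_\nu$ is supported in $[-\nu,\nu]^d$. \qed

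\section{Thinning of interpolating sets}\label{app:thin}

We prove Lemma \ref{lem:thin}; here constants depend only on $d$. The Mahler measure $\Mc(p)$ is the exponential of the mean of $\log|p|$ over the torus $|v_1|=\dots=|v_d|=1$. It is multiplicative, and by \cite{Ma}
\[
\Mc(p)\le\|p\|\le2^{dM}\Mc(p),\qquad p\in\Pc_M .
\]
Translation by a vector whose coordinates have modulus at most $1$ changes the norm of $p\in\Pc_M$ by a factor at most $2^{dM}$.

Let $K=\#X\ge1$, and note that $K\le(M+1)^d$. Put $J=\lceil(M+1)^d/K\rceil$ and $n=JK$, so that $(M+1)^d\le n\le2(M+1)^d$.

\smallskip
\emph{Step 1: translates of $X$.}
We choose points $v_1,\dots,v_J$ of the torus one after another. Since $(j-1)K<\dim\Pc_M$, there is $p_j\in\Pc_M$ with $\|p_j\|=1$ that vanishes on $X+v_i$ for all $i<j$. For each $x\in X$ we have $\Mc(p_j(x+\cdot))\ge4^{-dM}$. So there is $v_j$ with
\[
\prod_{x\in X}|p_j(x+v_j)|\ge4^{-dMK}.
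\]
Let $\tilde X=\bigcup_j(X+v_j)$. The $n$ polynomials $f_{j,x}=p_j\,\ell_x(\cdot-v_j)\in\Pc_{2M}$ have norm at most $e^{Cs}$. The matrix $T=(f_{j,x}(y+v_i))$ is triangular, so $|\det T|\ge4^{-dMn}$. Its operator norm is at most $e^{Cs}$.

\smallskip
\emph{Step 2: no polynomial of low degree is small on $\tilde X$.}
Let $q\ge1$ and $t\ge0$ be integers with $qt\le M/(d2^d)$. We claim that there is $C_1\ge d$ such that
\begin{equation}\label{eq:norming}
\max_{\tilde X}|g|\ge e^{-C_1s/q}\|g\|,\qquad g\in\Pc_t .
\end{equation}
Let $\|g\|=1$, and suppose that $\eta=\max_{\tilde X}|g|\le1$. The subspace $g^q\,\Pc_{2M-qt}$ has codimension at most $dqt(2M+1)^{d-1}\le n/2$ in $\Pc_{2M}$. For an element $f=g^qh$ of this subspace,
\[
\|h\|\le2^{d(2M-qt)}\,\Mc(f)/\Mc(g)^q\le4^{dM}\|f\| .
\]
The coordinates of the points of $\tilde X$ have modulus at most $2$, so $|f|\le16^{dM}\eta^q\|f\|$ on $\tilde X$.

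The combinations of the $f_{j,x}$ that lie in this subspace form a space of dimension at least $n/2$. Hence at least $n/2$ singular values of $T$ are at most $e^{Cs}\eta^q$. Thus $4^{-dMn}\le e^{Csn}\eta^{qn/2}$, which proves \eqref{eq:norming}.

\smallskip
\emph{Step 3: choice of the subset.}
Take $q=\lceil2C_1/\delta\rceil$ and $t=\lfloor M/(qd2^d)\rfloor\le\delta M$. By \eqref{eq:norming}, the Vandermonde determinant for $\Pc_t$ is non-zero on some $(t+1)^d$ points of $\tilde X$. Choose these points so as to maximise its modulus. Their Lagrange polynomials are then bounded by $1$ on $\tilde X$, so by \eqref{eq:norming} they have norm at most $e^{C_1s/q}$.

One of the translates $X+v_j$ contains at least $(t+1)^d/J\ge c\,\delta^dK$ of the chosen points. Translating back, we obtain a subset of $X$ whose Lagrange polynomials lie in $\Pc_t$ and have norm at most $2^{dt}e^{C_1s/q}\le e^{\delta s}$. \qed

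\end{document}
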